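\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\CK{{\cal K}}
\def\CV{{\cal V}}
\def\CF{{\cal F}}
\def\Z{\mathbb{Z}}
\def\IM{\text{Im}\,}
\def\RE{\text{Re}\,}
\def\eps{\epsilon}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Type IIA Minkowski Vacua with Mobile D6-branes\\ beyond No-Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ${\cal N}=0$ Minkowski vacua of the classical F-term potential of type IIA Calabi-Yau orientifolds with fluxes and mobile D6-branes. The known ones assume a factorised K\"ahler potential and a single NS flux, and leave the complex structure moduli unfixed. We drop both assumptions and obtain necessary and sufficient vacuum conditions on any Calabi-Yau. The way in which supersymmetry breaking is shared among the moduli sectors depends on a single number $\sigma\in[1,2]$, with complex structure dominated vacua at $\sigma=1$. For $\sigma=1$ we solve the conditions at large complex structure, where a new no-scale branch appears, and show that they have no solution on the mirror quintic. For $\sigma>1$ the D6-branes carry F-terms, and the complex structure can be stabilised. We construct a $T^6/(\Z_2\times\Z_2)$ model with $\sigma=2$ whose potential is a sum of squares, also with the full DBI action. It fixes all untwisted closed string saxions but one, which we show to be optimal. We also compute the soft terms as functions of $\sigma$.
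\end{abstract}

\tableofcontents

\section{Introduction}

Type IIA orientifolds are one of the few settings in which fluxes generate a classical potential for every geometric modulus \cite{GL,DGKT,CFI}. Their vacua, however, come in two rather different kinds. In AdS vacua all saxions can be fixed, but the curvature is as large as the gravitino mass. In Minkowski vacua \cite{CFI,PTW}, mirror to those of \cite{GKP}, supersymmetry is broken in flat space thanks to a no-scale cancellation. The price is that the complex structure moduli remain flat.

D6-branes with deformation moduli take part in this problem. They couple bilinearly to the K\"ahler moduli in the superpotential \cite{MRZ}, and they mix the different sectors in the K\"ahler potential \cite{CMSZ}. The resulting scalar potential was derived in \cite{HIMZ}. Escobar, Marchesano and Staessens \cite{EMS} showed that it still admits stable Minkowski vacua, provided that the dilaton factorises in the K\"ahler potential and that it is the only field coupled to the NS flux. They called these vacua complex structure dominated (CSD), because the only non-zero contravariant F-terms are those of the complex structure moduli. Curvature corrections to the closed string vacua were analysed in \cite{EMS2}. The most systematic search that we know of is that of Marchesano and Quirant \cite{MQ}. It proceeds by means of an Ansatz, and the only Minkowski branch that it yields is the same no-scale one. Minkowski solutions have also been studied with torsion or non-geometric fluxes \cite{LMMT,dCGM,AHM}, and the possible role of D-terms in removing their flat directions was examined in \cite{VZ}.

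In this work we characterise the Minkowski vacua of the potential of \cite{HIMZ,EMS} without any Ansatz. The starting point is the scaling identity used in \cite{HKTT} to exclude de Sitter vacua, see also \cite{MQ}. Extended to the open string sector, it forces every flux-axion square in the potential to vanish, with one exception. The exception is the term that measures the failure of the D6-branes to be Lagrangian, which scales exactly like the O6-plane tension. This term is zero in the vacua of \cite{EMS}, but it need not be. As a result, each Minkowski vacuum carries a number $\sigma\in[1,2]$, which fixes its gravitino mass in units of the Romans term, as well as the norm of the F-terms in each sector. CSD vacua are precisely those with $\sigma=1$.

We then examine both ends of this interval. At $\sigma=1$ we list all the solutions in the large complex structure limit mirror to O3/O7 orientifolds. Besides those of \cite{EMS} there is a second branch, which needs no factorisation. At finite complex structure we find an obstruction, which on the mirror quintic excludes every choice of flux. At $\sigma=2$ there is instead a sum-of-squares structure that holds on any Calabi-Yau and fixes all complex structure moduli. We realise it in an explicit orbifold model, with cancelled tadpoles and vanishing D-terms. To our knowledge this is the first Minkowski vacuum of this F-term potential in which the complex structure is stabilised.

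The paper is organised as follows. Section \ref{S:pot} reviews the potential. In section \ref{S:mink} we derive the vacuum conditions and study the case $\sigma=1$. Section \ref{S:nonlag} contains the vacua with non-Lagrangian D6-branes, and section \ref{S:soft} the F-terms and soft terms. We discuss the approximations involved in section \ref{S:valid} and conclude in section \ref{S:con}. Appendix \ref{A:F} derives the potential from supergravity, and appendix \ref{A:D6} analyses the D6-branes of the orbifold model.

\section{The Type IIA Flux Potential with D6-branes}\label{S:pot}

We follow the conventions of \cite{EMS}, with $\ell_s=\kappa_4=1$. The chiral fields are the K\"ahler moduli $T^a=b^a+it^a$, the fields $U^I$ that contain the dilaton and complex structure moduli, and the D6-brane moduli $\Phi^i=\hat\theta^i+i\varphi^i$. We write $\xi^I=\RE U^I$. The brane positions enter through chain integrals $f^i_a$, $g^I_i$ and ${\bf H}^I_a$, in terms of which
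\begin{equation}
\varphi^i=f^i_at^a,\qquad u^I=\IM U^I+\tfrac12t^a{\bf H}^I_a .
\end{equation}
Here $u^I$, called $u_\star$ in \cite{EMS}, are the periods of $e^{-\phi}\RE\Omega$, with $\phi$ the 10d dilaton and $\Omega$ normalised as a calibration in the string frame. The K\"ahler potential and superpotential are
\begin{align}
K&=K_T(t)+K_Q(u),\qquad K_T=-\log\tfrac43\CK,\\
W&=e_0+e_aT^a+\tfrac12\CK_{abc}m^aT^bT^c+\tfrac m6\CK_{abc}T^aT^bT^c+h_IU^I+\Phi^i(n_{Fi}-n_{ai}T^a).\label{W}
\end{align}
We use $\CK_{ab}=\CK_{abc}t^c$, $\CK_a=\CK_{ab}t^b$ and $\CK=\CK_at^a$. The contribution to $W$ of the reference three-cycles has been absorbed into the RR fluxes. The function $e^{-K_Q}$ is homogeneous of degree four, so that the metrics $\gamma_{ab}=\frac14\partial_a\partial_bK_T$ and $N_{IJ}=\frac14\partial_I\partial_JK_Q$ obey
\begin{equation}\label{hom}
\gamma^{ab}\CK_b=\tfrac43\CK t^a,\qquad N^{IJ}\partial_JK_Q=-4u^I,\qquad N_{IJ}u^Iu^J=1 .
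\end{equation}
The open string metric $G_{ij}$ is positive, and proportional to $e^{\phi}\CK^{-1}\int_\Pi\zeta_i\wedge*\zeta_j$ in the string frame, with $\zeta_i$ the integral harmonic one-forms of the three-cycles $\Pi$.

Let $\varrho_0$ be \eqref{W} with each field replaced by its real part. The other axion polynomials are $\varrho_a=\partial\varrho_0/\partial b^a$, $\varrho_i=\partial\varrho_0/\partial\hat\theta^i$ and $\tilde\varrho^a=m^a+mb^a$. They appear in the combinations
\begin{equation}\label{primed}
\begin{aligned}
\varrho'_a&=\varrho_a+f^i_a\varrho_i-\tfrac12{\bf H}^I_ah_I,&\qquad \varrho'_i&=\varrho_i-\tfrac12g^I_ih_I,\\
\tilde\varrho'^a&=\tilde\varrho^a-\CK^{ab}(n_{bi}\varphi^i+f^i_b\nu_i),&\nu_i&=n_{ai}t^a .
\end{aligned}
\end{equation}
The $\nu_i$ are the periods of $J$ on the two-cycles of the branes. We call the D6-branes Lagrangian if they all vanish. With $h\cdot u=h_Iu^I$, the potential of \cite{HIMZ,EMS} is $V=e^K(V_0+V_2+V_4+V_6)$, where
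\begin{equation}\label{V}
\begin{aligned}
V_0&=4\varrho_0^2,\qquad V_2=\gamma^{ab}\varrho'_a\varrho'_b,\qquad V_4=\tfrac49\CK^2\gamma_{ab}\tilde\varrho'^a\tilde\varrho'^b+G^{ij}\varrho'_i\varrho'_j,\\
V_6&=\tfrac19m^2\CK^2+\tfrac43m\CK\,h\cdot u+N^{IJ}h_Ih_J+G^{ij}\nu_i\nu_j .
\end{aligned}
\end{equation}
As in \cite{EMS}, we consider vacua at which D-terms vanish, so that they do not affect the extremisation.

The expression \eqref{V} follows from dimensional reduction. It also follows from the supergravity formula when the K\"ahler metric has the structure used in \cite{CMSZ,HIMZ,EMS}, namely
\begin{equation}\label{metric}
\begin{gathered}
ds^2=\gamma_{ab}\,dT^ad\bar T^b+G_{ij}\,{\cal D}\Phi^i\,\overline{{\cal D}\Phi^j}+N_{IJ}\,{\cal D}U^I\,\overline{{\cal D}U^J},\\
{\cal D}\Phi^i=d\Phi^i-f^i_adT^a,\qquad {\cal D}U^I=dU^I+\tfrac12g^I_i{\cal D}\Phi^i+\tfrac12{\bf H}^I_adT^a .
\end{gathered}
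\end{equation}
We recall this in appendix \ref{A:F}. Section \ref{S:mink} only uses \eqref{V}, while the F-terms of section \ref{S:soft} also use \eqref{metric}.

Finally, consider $t\to\lambda t$, $u\to\mu u$ at fixed axions and brane embeddings. This is a constant rescaling of the metric and of $e^\phi$. It leaves harmonic forms unchanged, and therefore also $f$, $g$, ${\bf H}$ and the primed quantities in \eqref{primed}. Since $e^\phi\sim\lambda^{3/2}/\mu$ and $\int\zeta\wedge*\zeta\sim\lambda^{1/2}$, we have
\begin{equation}\label{scal}
\gamma^{ab}\sim\lambda^2,\qquad N^{IJ}\sim\mu^2,\qquad G^{ij}\sim\lambda\mu .
\end{equation}

\section{The Landscape of Minkowski Vacua}\label{S:mink}

\subsection{Vacuum Conditions and Axion Polynomials}

A Minkowski vacuum is a point with $V=dV=0$, or equivalently a critical zero of $e^{-K}V$. By \eqref{scal}, along the flow
\begin{equation}\label{flow}
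t^a\to\lambda t^a,\qquad u^I\to\lambda^3u^I
\end{equation}
each $V_k$ is multiplied by $\lambda^k$. In particular $G^{ij}\nu_i\nu_j$ has weight six, like the rest of $V_6$. It follows that
\begin{equation}
(6-\lambda\partial_\lambda)\,(e^{-K}V)=6V_0+4V_2+2V_4 .
\end{equation}
The left-hand side vanishes at a Minkowski vacuum, and the right-hand side is a sum of squares. Hence $V_0$, $V_2$ and $V_4$ vanish there together with their gradients, and we are left with the critical zeros of $V_6$.

If $m=0$, then $V_6=0$ requires $h_I=\nu_i=0$. In that case $W$ and all F-terms vanish by \eqref{Fterms}, and the vacuum is supersymmetric. We thus take $m\ne0$, choose the overall sign of $W$ so that $m<0$, and define
\begin{equation}
w=-\frac{m\CK}{6}>0,\qquad E=\frac{G^{ij}\nu_i\nu_j}{8w}\ge0 .
\end{equation}
The quantity $|m|E$ is the tension of the D6-branes in excess of its BPS value. We can now complete a square,
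\begin{equation}\label{V6}
\begin{aligned}
V_6&=4w^2-8w\,(h\cdot u-E)+N^{IJ}h_Ih_J=4\,(w-h\cdot u+E)^2+\Delta,\\
\Delta&\equiv N^{IJ}h_Ih_J-4\,(h\cdot u-E)^2 .
\end{aligned}
\end{equation}
By \eqref{scal}, neither $E$ nor $\Delta$ depends on the overall scale of the $t^a$. Extremising with respect to that scale sets the square in \eqref{V6} to zero, and what remains is $\Delta$. Conversely, a point at which all squares vanish and $\Delta$ has a critical zero is a critical zero of $V$. We conclude that {\it the ${\cal N}=0$ Minkowski vacua of \eqref{V} are exactly the solutions of}
\begin{subequations}\label{vac}
\begin{gather}
\varrho_0=\varrho'_a=\tilde\varrho'^a=\varrho'_i=0,\label{vaca}\\
w=h\cdot u-E,\label{vacb}\\
\Delta=0,\qquad d\Delta=0 .\label{vacc}
\end{gather}
\end{subequations}

These equations have three general consequences. First, they are invariant under \eqref{flow}. Every vacuum therefore has an exactly flat saxionic direction, in agreement with the conjecture of \cite{AHM}. The best that one can achieve is to fix all the other saxions.

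Second, stability is governed by $\Delta$. Since $e^{-K}V\ge\Delta$, the vacuum is a local minimum if $\Delta\geq0$ around it. Suppose instead that $\delta^2\Delta<0$ for some variation of the saxions. Adjusting the volume so as to preserve \eqref{vacb}, the second variation of $e^{-K}V$ along the family \eqref{flow} is $\lambda^6\delta^2\Delta+O(\lambda^4)$. There is then a tachyon at large volume.

Third, \eqref{vacb} and $\Delta=0$ give $N^{IJ}h_Ih_J=4w^2$. By \eqref{hom}, the Cauchy-Schwarz inequality reads $(h\cdot u)^2\le N^{IJ}h_Ih_J$. Therefore, at every vacuum,
\begin{equation}\label{sigma}
\sigma\equiv\frac{h\cdot u}{w}=1+\frac Ew\qquad\text{satisfies}\qquad 1\le\sigma\le2 .
\end{equation}
The lower bound is reached if and only if the D6-branes are Lagrangian. The upper bound is reached if and only if $h_I=2wN_{IJ}u^J$.

It will be useful to have these quantities in terms of the Hodge decomposition of $H$. Let $Z=e^{K_{cs}/2}\int H\wedge\Omega$ be the usual central charge, with $K_{cs}$ the Weil-Petersson K\"ahler potential, and let $e^{2D}=e^{K_Q/2}$ be the 4d dilaton. The matrix $N^{IJ}$ is $e^{-2D}$ times the Hodge norm on odd three-forms \cite{GL}, while $h\cdot u$ only sees the part of $H$ along $\IM\Omega$. For a numerical constant $c>0$ we thus have
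\begin{equation}\label{hodge}
(h\cdot u)^2=c\,e^{-2D}|Z|^2,\qquad N^{IJ}h_Ih_J=c\,e^{-2D}\left(|Z|^2+|DZ|^2\right).
\end{equation}
In particular, $\sigma=2$ means that $H^{2,1}=0$.

\subsection{Vacua with Lagrangian D6-branes}

When $\nu_i=0$, both $E$ and $dE$ vanish. The D6-branes then drop out of \eqref{vacc}, which asks for a critical zero of
\begin{equation}
\Delta_0=N^{IJ}h_Ih_J-4(h\cdot u)^2 .
\end{equation}

\head{Large complex structure}

Consider the limit mirror to a type IIB O3/O7 orientifold. There $u^I=(s,u_\Lambda)$, $h\cdot u=h_0s+h^\Lambda u_\Lambda$, and
\begin{equation}
K_Q=-\log s-2\log\tilde\CV,\qquad \tilde\CV=\tfrac16\kappa_{\Lambda\Sigma\Gamma}v^\Lambda v^\Sigma v^\Gamma,\qquad u_\Lambda=\partial\tilde\CV/\partial v^\Lambda,
\end{equation}
up to a constant, with $\kappa$ the intersection numbers of the mirror. The inverse metric has a dilaton entry $4s^2$ and a block $4(u_\Lambda u_\Sigma-\tilde\CV\kappa_{\Lambda\Sigma\Gamma}v^\Gamma)$, so that
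\begin{equation}
\Delta_0=-8h_0s\,h^\Lambda u_\Lambda-4\tilde\CV\,\kappa_{\Lambda\Sigma\Gamma}h^\Lambda h^\Sigma v^\Gamma .
\end{equation}
The equations $\partial_s\Delta_0=\Delta_0=0$ force both terms to vanish. If $h_0\ne0$, then $h^\Lambda$ has zero norm and so vanishes. If $h_0=0$, the derivatives with respect to $v^\Gamma$ give $\kappa_{\Lambda\Sigma\Gamma}h^\Lambda h^\Sigma=0$. Hence there are exactly two branches,
\begin{equation}\label{branches}
\text{(i)}\quad h^\Lambda=0,\qquad\qquad\text{(ii)}\quad h_0=0,\quad\kappa_{\Lambda\Sigma\Gamma}h^\Lambda h^\Sigma=0\ \ \forall\,\Gamma .
\end{equation}
On both of them $\Delta_0\equiv0$. Then $V_6=4(w-h\cdot u)^2+8wE$, the potential is semi-definite, and the vacua are stable.

Branch (i) is that of \cite{EMS}. Branch (ii) is realised by the fibre class of any K3 or abelian fibration of the mirror. In general it is not branch (i) written in another basis. If the modulus $h\cdot u$ factorised in $K_Q$, the vector $N^{IJ}h_J$ would point along a constant direction. Take however $\tilde\CV=v^1v^2v^3+\frac13(v^3)^3$, the cubic of the degree 24 hypersurface in $\mathbb{P}_{1,1,2,8,12}$ \cite{LSTY}, and $h^\Lambda=(1,0,0)$. The $u_\Lambda$ components of this vector are
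\begin{equation}
\tfrac43(v^3)^2\left(3(v^2)^2,\,-(v^3)^2,\,2v^2v^3\right),
\end{equation}
and its direction is not constant.

\head{Finite complex structure}

In general, \eqref{hodge} gives $\Delta_0=c\,e^{-2D}(|DZ|^2-3|Z|^2)$. This function is invariant under the involution that the orientifold induces on the complex structure moduli space. A critical point along the fixed locus is therefore critical in all directions. The special geometry relations \cite{Strominger,FGK}
\begin{equation}
\bar D_{\bar q}D_pZ={\cal G}_{p\bar q}Z,\qquad D_pD_qZ=iC_{pqr}\bar D^r\bar Z,
\end{equation}
with ${\cal G}$ the Weil-Petersson metric, turn \eqref{vacc} into
\begin{equation}\label{finite}
|DZ|^2=3|Z|^2,\qquad iC_{pqr}\bar D^q\bar Z\,\bar D^r\bar Z=2\bar Z\,D_pZ .
\end{equation}
Here $Z\neq0$, because $h\cdot u=w$. For $h^{2,1}=1$ the flux can be eliminated from \eqref{finite}. This leaves a necessary condition on the normalised Yukawa coupling $\kappa$,
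\begin{equation}\label{C43}
{\cal Y}\equiv e^{2K_{cs}}|\kappa|^2{\cal G}^{-3}=\tfrac43 .
\end{equation}

We now show that \eqref{C43} fails everywhere on the mirror quintic. We use the maximum principle, which was applied in \cite{Lu} to bound Yukawa couplings from above. The curvature identity of special geometry is $\partial\bar\partial\log{\cal G}={\cal G}(2-{\cal Y})$, and $\partial\bar\partial K_{cs}={\cal G}$. Away from the zeros of $\kappa$ it follows that
\begin{equation}\label{toda}
\partial\bar\partial\log{\cal Y}={\cal G}\,(3{\cal Y}-4).
\end{equation}
The following facts about the mirror quintic are taken from \cite{CdGP}. On the plane $\psi^5\ne1$ the metric is smooth and positive. In a gauge where $\Omega$ has no zeros, $\kappa\propto(1-\psi^5)^{-1}$, which never vanishes. Finally, ${\cal Y}\to4/3$ as $\psi\to\infty$, and ${\cal Y}\to\infty$ at the conifold points.

If ${\cal Y}<4/3$ somewhere, it attains a minimum at an interior point. There the left-hand side of \eqref{toda} is non-negative and the right-hand side is negative, a contradiction. Hence $\log(3{\cal Y}/4)\ge0$. By \eqref{toda} and the strong maximum principle, this function is either strictly positive or identically zero, and the conifold excludes the second option. Thus {\it the mirror quintic has no ${\cal N}=0$ Minkowski vacuum with Lagrangian D6-branes, for any fluxes and at any complex structure}. Branch (i) only exists there asymptotically, as one expects from the mirror of the correction in \cite{BBHL}.

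\section{Flux Vacua with Non-Lagrangian D6-branes}\label{S:nonlag}

\subsection{Semi-definite Potentials without No-Scale}

For $\sigma>1$ the D6-branes cancel part of the negative O6-plane energy, and no-scale structure is no longer needed. Balancing the terms of a quadratic like \eqref{V6} by means of extra sources is a familiar idea \cite{Silverstein}. Here the balance is supplied by the bilinear term in \eqref{W}, with no anti-branes or nilpotent fields \cite{CRTVW} added to the effective theory.

The case $\sigma=2$ is particularly simple. On any Calabi-Yau we can rewrite \eqref{V6} as
\begin{equation}\label{sos}
V_6=(2w-h\cdot u)^2+(h\cdot u)^2\frac{|DZ|^2}{|Z|^2}+8w\left(E-\tfrac12h\cdot u\right).
\end{equation}
Suppose that the D6-branes obey $E\ge\frac12h\cdot u$ everywhere. Then $V\geq0$, and each zero of $V$ with $w>0$ is a stable vacuum with $\sigma=2$. Around $DZ=0$ the relations of special geometry give $|DZ|^2/|Z|^2={\cal G}_{p\bar q}\delta z^p\delta\bar z^q+\dots$. The second term in \eqref{sos} is thus a non-degenerate mass term for all complex structure moduli, while the first one ties the dilaton to the volume.

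For $K_Q=-\sum_{I=0}^3\log u_I$ one can also describe intermediate values of $\sigma$. Suppose that the minimum of $E$ over the K\"ahler moduli and brane positions is a linear function $\sum_IE_Iu_I$. At that minimum
\begin{equation}\label{sphere}
V_6=4\sum_I(\sigma_Iw-h_Iu_I)^2+4w^2\Big(1-\sum_I\sigma_I^2\Big),\qquad\sigma_I=1-\frac{E_I}{h_I},
\end{equation}
where we set $\sigma_I=0$ if $h_I=E_I=0$. The Minkowski condition is $\sum_I\sigma_I^2=1$, and then $\sigma=\sum_I\sigma_I$. The vacua of \cite{EMS} are the pole $(1,0,0,0)$ of this sphere. We now construct the point $(\frac12,\frac12,\frac12,\frac12)$.

\subsection{A Toroidal Orbifold Model}\label{S:model}

Take the $T^6/(\Z_2\times\Z_2)$ orientifold of \cite{CSU}, with coordinates $x_i,y_i$ of unit period, radii $X_i,Y_i$ and involution $y_i\to-y_i$. We work on the covering torus and keep the untwisted moduli. The O6-planes wrap the classes
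\begin{equation}
\pi_0=[x_1x_2x_3],\quad\pi_1=-[x_1y_2y_3],\quad\pi_2=-[y_1x_2y_3],\quad\pi_3=-[y_1y_2x_3],
\end{equation}
with total charge $-32$ along each of them. The saxions are $t_i=X_iY_i$ and $u_I=e^{-\phi}\,\text{Vol}(\pi_I)$, and we write $\CV=t_1t_2t_3$. We choose
\begin{equation}
m=-2,\qquad h_I=8\quad(I=0,\dots,3),
\end{equation}
and add the four stacks of table \ref{T:stacks}. Each stack consists of two branes on the cycle with $\eps=1$ and two on the cycle with $\eps=-1$. This set is invariant under the orientifold group.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|lll|c|c|c|c}
\hline
$\alpha$&\multicolumn{3}{c|}{three-cycle}&$5\pi_I-\pi_J$&$c$&$n_\alpha$&$f_\alpha$\\
\hline\hline
1&$x_1=5\eps y_2$&$x_2=-\eps y_1$&$y_3=\eps f_1$&$5\pi_0-\pi_3$&3&$(5,1,0)$&$1/4$\\
2&$x_3=\eps y_2$&$y_3=-5\eps x_2$&$y_1=\eps f_2$&$5\pi_1-\pi_0$&1&$(0,1,5)$&$-1/4$\\
3&$y_1=5\eps y_2$&$x_2=\eps x_1$&$x_3=\eps f_3$&$5\pi_2-\pi_1$&3&$(5,1,0)$&$1/4$\\
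4&$y_3=\eps y_2$&$x_3=5\eps x_2$&$x_1=\eps f_4$&$5\pi_3-\pi_2$&1&$(0,1,5)$&$-1/4$\\
\hline
\end{tabular}
\caption{The D6-brane stacks. The class $5\pi_I-\pi_J$ is the average over $\eps=\pm1$, and it fixes the orientation. Each cycle is $\Sigma_\alpha\times S^1$, with $S^1$ in the $c$-th torus and $|\int_{\Sigma_\alpha}J|=n_\alpha\cdot t$.\label{T:stacks}}
\end{center}
\end{table}

Along each $\pi_I$ the branes contribute a charge $4(5-1)=16$, and the fluxes contribute $|m|h_I=16$. The RR tadpoles therefore cancel. The forms $H$ and $\IM\Omega$ have one leg in each two-torus and an odd number of legs along the $y_i$. Their pull-backs to these cycles vanish for all values of the moduli, so there are no Freed-Witten anomalies and no D-terms.

\head{The 4d supergravity perspective}

Each stack has a modulus $\Phi_\alpha$, made of the Wilson line along $S^1$ and of the displacement $\delta f_\alpha=\varphi_\alpha/t_c$ from the position in table \ref{T:stacks}. We regard the stack as a tilted version of twenty branes on $\pi_I$. At the two-derivative level the tilt only enters the superpotential, and
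\begin{equation}\label{KWmodel}
\begin{aligned}
K&=-\log\CV-\sum_I\log u_I,\qquad u_{J}=\IM U_{J}-10\,\frac{\varphi_\alpha^2}{t_c},\\
W&=-2\,T_1T_2T_3+8\sum_IU_I-4\sum_\alpha\Phi_\alpha\,n_\alpha\cdot T,
\end{aligned}
\end{equation}
up to a constant in $K$. Here $J$ and $c$ are the labels of the stack $\alpha$. The remaining fluxes have been set to zero with respect to these reference cycles.\footnote{With respect to the cycles at $f_\alpha=0$ they are $m^a=(2,0,-2)$, $e_a=(10,0,10)$ and $n_{F\alpha}=-160f_\alpha$, all even integers. This follows by shifting $\Phi_\alpha\to\Phi_\alpha+f_\alpha T_c$ and $U_J\to U_J+20f_\alpha\Phi_\alpha+10f_\alpha^2T_c$. With the full charge $5\pi_I-\pi_J$, as appropriate for the DBI analysis below, the coupling of the positions to $H$ is multiplied by $4/5$. Then $e_a=(8,0,8)$ and $n_{F\alpha}=-128f_\alpha$.} The K\"ahler metric has the form \eqref{metric}, with $G_{\alpha\alpha}=5/(t_cu_J)$ and $\nu_\alpha=4n_\alpha\cdot t$. For the first stack,
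\begin{equation}
G^{11}\nu_1^2=\tfrac{16}5\,t_3u_3\,(5t_1+t_2)^2=64\,\CV u_3+\tfrac{16}5\,t_3u_3\,(5t_1-t_2)^2 ,
\end{equation}
and similarly for the others. Since $w=2\CV$, this gives $E\ge4\sum_Iu_I=\frac12h\cdot u$, as required below \eqref{sos}. Explicitly,
\begin{equation}\label{V6model}
V_6=4\sum_I(\CV-8u_I)^2+\tfrac{16}5\left[t_3(u_1+u_3)(5t_1-t_2)^2+t_1(u_0+u_2)(5t_3-t_2)^2\right].
\end{equation}
The whole potential is thus a sum of squares, and its zeros have
\begin{equation}\label{vevs}
t_2=5t_1=5t_3,\qquad u_I=\CV/8,\qquad\sigma=2 .
\end{equation}
The three tori are square, and $e^\phi=8/\sqrt\CV$.

It remains to solve \eqref{vaca}. Let $\tilde n_1=\tilde n_3=(1,5,0)$ and $\tilde n_2=\tilde n_4=(0,5,1)$. Then \eqref{primed} gives
\begin{equation}
\tilde\varrho'^a=-2b^a-4\sum_\alpha\tilde n^a_\alpha\,\delta f_\alpha,\qquad\varrho'_\alpha=160\,\delta f_\alpha-4\,n_\alpha\cdot b .
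\end{equation}
Eliminating $b^a$ we get $\sum_\beta(20\delta_{\alpha\beta}+n_\alpha\cdot\tilde n_\beta)\,\delta f_\beta=0$. The matrix $n_\alpha\cdot\tilde n_\beta$ has eigenvalues $30,10,0,0$, so $\delta f_\alpha=b^a=0$ and all seven fields are massive. The last conditions are $\hat\theta_1+\hat\theta_3=\hat\theta_2+\hat\theta_4=\sum_I\xi_I=0$. Out of the eleven saxions in \eqref{KWmodel} only the direction \eqref{flow} is flat, which is the minimum allowed by \eqref{vac}. Five axions also stay massless.

The closed string saxions do not mix with the other fields at quadratic order. Their canonically normalised fluctuations are $\chi_i=\delta\log t_i/\sqrt2$ and $\hat\chi_I=\delta\log u_I/\sqrt2$, in terms of which
\begin{equation}
V\simeq2e^Kw^2\Big[\sum_I(\chi_1+\chi_2+\chi_3-\hat\chi_I)^2+(\chi_1-\chi_2)^2+(\chi_2-\chi_3)^2\Big].
\end{equation}
At the vacuum $W=3iw$, so $m_{3/2}^2=9e^Kw^2$, and the spectrum is
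\begin{equation}\label{spectrum}
\frac{m^2}{m^2_{3/2}}=0,\qquad\tfrac49\ (\times3),\ \tfrac{52}9,\qquad\tfrac49,\ \tfrac43 .
\end{equation}
The triplet consists of the complex structure moduli, and the last two values belong to the K\"ahler ratios.

\head{The DBI perspective}

The theory \eqref{KWmodel} neglects terms of relative order $1/5$. One might fear that they spoil the cancellation of the vacuum energy, but they do not. The exact tension of a brane in the first stack is given by
\begin{equation}\label{tension}
\tau_1^2=e^{-2\phi}X_3^2(25X_1^2+Y_2^2)(X_2^2+Y_1^2)=(5u_0+u_3)^2+\frac{u_0u_3}{t_1t_2}(5t_1-t_2)^2,
\end{equation}
and analogous formulae hold for the other stacks. Hence $\tau_\alpha\ge5u_I+u_J$, with equality at \eqref{vevs}. This is a calibration bound, see appendix \ref{A:D6}. It therefore also holds after any deformation of the cycle, and a worldvolume flux can only increase the DBI energy.

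Reducing the 10d action with smeared sources gives the energy
\begin{equation}
\frac12m^2\CV+\sum_I\frac{h_I^2u_I^2}{2\CV}+4\sum_\alpha\tau_\alpha-32\sum_Iu_I
\end{equation}
plus the squares of $G_2$, $G_4$ and $G_6$. The potential $e^{-K}V$ is $8\CV$ times this energy. Using the bound on the tensions we obtain
\begin{equation}
e^{-K}V_{\rm DBI}\ \ge\ 16\CV^2+256\sum_Iu_I^2-64\CV\sum_Iu_I=4\sum_I(\CV-8u_I)^2,
\end{equation}
with equality at the vacuum found above. That vacuum is thus an absolute minimum of zero energy also with the full DBI action. Expanding \eqref{tension} reproduces \eqref{spectrum}, except that its last two entries are multiplied by $5/6$.

\section{Supersymmetry Breaking and Soft Terms}\label{S:soft}

Let us return to a general Calabi-Yau. Inserting \eqref{vac} in \eqref{Fterms} we find
\begin{equation}\label{m32}
W=iw(1+\sigma),\qquad m_{3/2}=e^{K/2}\,\frac{|m|\CK}{6}\,(1+\sigma).
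\end{equation}
The components of the contravariant F-term $F^A=K^{A\bar B}\,\overline{D_BW}$ along the frame \eqref{metric} are
\begin{equation}\label{contra}
F^a=-2w(\sigma-1)\,t^a,\qquad\hat F^i=iG^{ij}\nu_j,\qquad\hat F^I=N^{IJ}h_J-2w(1+\sigma)\,u^I .
\end{equation}
A vacuum is therefore CSD if and only if $\sigma=1$. The norms of \eqref{contra} follow from \eqref{hom}, $N^{IJ}h_Ih_J=4w^2$ and $E=(\sigma-1)w$. They are
\begin{equation}\label{norms}
|F^a|^2=3w^2(\sigma-1)^2,\qquad|\hat F^i|^2=8w^2(\sigma-1),\qquad|\hat F^I|^2=4w^2(\sigma+2),
\end{equation}
and add up to $3|W|^2$, as they should. No other data of the compactification enter. In particular, the dilaton and complex structure sector always carries at least $16/27$ of the supersymmetry breaking, and the model of section \ref{S:model} saturates this bound.

\head{Soft terms}

Consider a visible sector of Lagrangian D6-branes, and apply the standard supergravity formulae \cite{BIM}. A stack with gauge coupling $g^{-2}\propto a_Iu^I$ has a gaugino mass of magnitude $e^{K/2}|a_I\hat F^I|/(2\,a\cdot u)$, that is
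\begin{equation}
M=m_{3/2}\left|1-\frac{a_IN^{IJ}h_J}{2w(1+\sigma)\,a\cdot u}\right| .
\end{equation}
For $\sigma=2$ we have $N^{IJ}h_J=2wu^I$. Then $M=\frac23m_{3/2}$ for every stack on every Calabi-Yau.

For chiral matter we need a K\"ahler metric. We adopt the toroidal Ansatz of \cite{EMS}, which can be written as $K_\alpha\propto e^{K_Q/4+K_T/2}$ and neglects the moduli dependence of the intersection angles. The first term of \eqref{metric} comes from $K_T$ and the other two from $K_Q$, so
\begin{equation}
m_\alpha^2=m^2_{3/2}-e^K\left[\tfrac14\left(|\hat F^I|^2+|\hat F^i|^2\right)+\tfrac12|F^a|^2\right].
\end{equation}
The A-term associated with a holomorphic Yukawa coupling $Y$ is $e^{K/2}F^A\partial_A(\frac14K_Q-\frac12K_T+\log Y)$ times the physical coupling $\hat Y$. From \eqref{contra} we get $F^A\partial_AK_Q=-2iw(\sigma+2)$ and $F^A\partial_AK_T=-3iw(\sigma-1)$. If $Y=e^{2\pi i{\cal A}}$ comes from a single worldsheet instanton, ${\cal A}$ is linear in $T^a$ and in the visible $\Phi^i$, and $F^A\partial_A\log Y=2iw(\sigma-1)\log|Y|$. The results are collected in table \ref{T:soft}. At $\sigma=1$ they reduce to those of \cite{EMS}. The soft masses decrease monotonically with $\sigma$ and are never tachyonic.

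\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
\hline
&general $\sigma$&$\sigma=1$&$\sigma=2$\\
\hline\hline
K\"ahler share&$\frac{(\sigma-1)^2}{(\sigma+1)^2}$&$0$&$\frac19$\\
Open string share&$\frac{8(\sigma-1)}{3(\sigma+1)^2}$&$0$&$\frac8{27}$\\
Complex structure share&$\frac{4(\sigma+2)}{3(\sigma+1)^2}$&$1$&$\frac{16}{27}$\\
\hline
$m_\alpha^2/m_{3/2}^2$&$\frac{4\sigma-\sigma^2-1}{2(\sigma+1)^2}$&$\frac14$&$\frac16$\\
$\hat A/(\hat Ym_{3/2})$&$\frac{5-2\sigma-4(\sigma-1)\log|Y|}{2(\sigma+1)}$&$\frac34$&$\frac{1-4\log|Y|}6$\\
\hline
\end{tabular}
\caption{Share of each sector in $|F|^2$, and soft terms up to a phase. Only the last two rows depend on the Ansatz for the matter metric.\label{T:soft}}
\end{center}
\end{table}

\section{Validity of the Minkowski Vacua}\label{S:valid}

Along the flat direction \eqref{flow} we have $e^\phi\sim\lambda^{-3/2}$, $m^2_{3/2}\sim\lambda^{-9}$ and $M^2_{KK}\sim e^{2D}/t\sim\lambda^{-7}$. Every vacuum thus extends to a regime of large volume and weak coupling, with $m_{3/2}\ll M_{KK}$. Unlike in the no-scale case, however, the vanishing of the energy for $\sigma>1$ is an arithmetic condition on fluxes and wrapping numbers, as \eqref{sphere} illustrates.

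Like \cite{EMS}, we have worked with smeared sources. For sources that are not mutually BPS, localisation is expected to change the vacuum energy \cite{BDJVWZ}. The correction is of relative order $e^\phi/\sqrt t\sim\lambda^{-2}$. It is therefore negligible for the non-zero masses in \eqref{spectrum}, but it competes with $V_4$, which fixes the brane positions. In appendix \ref{A:D6} we compute the corresponding forces for the model of section \ref{S:model}. They vanish at the positions of table \ref{T:stacks}, and they contribute positively to the masses of the $\delta f_\alpha$. They do generate a negative potential of order $\lambda^{-2}m_{3/2}^2$ along the flat direction. Our vacua are thus Minkowski at leading order only.

The same appendix shows that the open string spectrum of the model has no tachyons at large volume, when computed in flat space. We have not computed the masses of the twisted closed string modes, nor the flux-induced masses of the charged open strings that are massless in flat space. These fields have been set to zero throughout. Nor have we studied decay by tunnelling.

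\section{Conclusions}\label{S:con}

We have reduced the search for Minkowski vacua of the classical type IIA potential with mobile D6-branes to the conditions \eqref{vac}, which are necessary and sufficient on any Calabi-Yau. The CSD vacua of \cite{EMS} sit at one end of an interval $1\le\sigma\le2$, along which the gravitino mass and the norms of the F-terms are universal. At that end we found a second no-scale branch, and a complete obstruction on the mirror quintic. At the other end, the F-terms of non-Lagrangian D6-branes stabilise the complex structure. Our orbifold model leaves a single flat saxion, and no vacuum of this potential can do better.

We have solved \eqref{vacc} only in particular geometries. It would be interesting to know whether \eqref{finite} has isolated solutions with integral flux on some other Calabi-Yau, and to find D6-branes that realise \eqref{sos} away from orbifolds. It would also be worth adding a chiral sector to the model, and asking whether four-form flux can balance the correction of appendix \ref{A:D6} and fix the last saxion.

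\appendix

\section{The F-term Potential}\label{A:F}

Expanding \eqref{W} around the axions and using \eqref{primed}, we obtain the superpotential and the components of $DW$ in the frame dual to \eqref{metric},
\begin{equation}\label{Fterms}
\begin{aligned}
W&=\varrho_0-\tfrac12\CK_a\tilde\varrho'^a+i\left(t^a\varrho'_a+h\cdot u-\tfrac16m\CK\right),\\
\CF_a&\equiv\left(D_a+f^i_aD_i-\tfrac12{\bf H}^I_aD_I\right)W=A_a+\frac{3i\CK_a}{2\CK}W,\\
\CF_i&\equiv\left(D_i-\tfrac12g^I_iD_I\right)W=\varrho'_i-i\nu_i,\\
\CF_I&\equiv D_IW=h_I-\tfrac i2(\partial_IK_Q)\,W,
\end{aligned}
\end{equation}
where $A_a=\varrho'_a-\frac12m\CK_a+i\CK_{ab}\tilde\varrho'^b$. By \eqref{hom},
\begin{equation}
\gamma^{ab}\CF_a\bar\CF_b+N^{IJ}\CF_I\bar\CF_J-3|W|^2=\gamma^{ab}A_a\bar A_b+N^{IJ}h_Ih_J+4|W|^2+4\,\RE\!\left[iW(t^a\bar A_a+h\cdot u)\right].
\end{equation}
We now use $\gamma^{ab}=2t^at^b-\frac23\CK\CK^{ab}$ and $\frac49\CK^2\gamma_{ab}=\CK_a\CK_b-\frac23\CK\CK_{ab}$. The terms that contain $\RE W$ or $\IM A_a$ add up to $4\varrho_0^2+\frac49\CK^2\gamma_{ab}\tilde\varrho'^a\tilde\varrho'^b$. Those that contain $\IM W$ or $\RE A_a$ add up to $\gamma^{ab}\varrho'_a\varrho'_b+\frac19m^2\CK^2+\frac43m\CK\,h\cdot u$. Including $G^{ij}\CF_i\bar\CF_j$ gives \eqref{V}.

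\section{D6-branes in the Orbifold Model}\label{A:D6}

Each cycle in table \ref{T:stacks} is locally obtained from $\pi_I$, displaced in the $c$-th torus, by a rotation that commutes with its stabiliser in the orientifold group. We can therefore use the two-dimensional Chan-Paton representation of the minimal stack on $\pi_I$ \cite{CSU}. This is the reason for placing two branes on each cycle.

\head{Absence of tachyons}

Let $dz_i=X_idx_i+iY_idy_i$ and $\Omega'=dz_1\wedge d\bar z_2\wedge dz_3$. The form $\RE\Omega'$ is a calibration, and the periods of $e^{-\phi}\RE\Omega'$ on the $\pi_I$ are $(u_0,-u_1,u_2,-u_3)$. Its period is then $5u_I+u_J$ on the stacks 1 and 3, and $-(5u_I+u_J)$ on the stacks 2 and 4. This proves the bound used below \eqref{tension}.

At the vacuum the bound is saturated. All the branes in the stacks 1 and 3 are then special Lagrangian for $\Omega'$, and all those in the stacks 2 and 4 for $-\Omega'$. Within each of these two groups the branes are mutually supersymmetric, so there are no tachyons \cite{BDL}.

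Now take one brane from each group, with signs $\eps$ and $\eps'$ respectively. There is a primitive integral linear function $\ell$ that is constant modulo one on both of them. The two constants differ by $\pm d$, as follows:
\begin{equation}\label{cov}
\begin{array}{c|l|l}
\text{stacks}&\qquad\ell&\quad d\\
\hline
1,2&y_3+5\eps'x_2+5\eps\eps'y_1&f_1-5f_2\\
1,4&x_1-5\eps y_2+5\eps\eps'y_3&5f_1-f_4\\
3,2&y_1-5\eps y_2+5\eps\eps'x_3&5f_3-f_2\\
3,4&x_3-5\eps'x_2+5\eps\eps'x_1&f_3-5f_4
\end{array}
\end{equation}
In all four cases $d\equiv\frac12$ modulo one and $|d\ell|^2=31/t$, where $t=t_1=t_3$. The two branes are thus disjoint, at a distance of at least $\frac12\sqrt{t/31}$. The strings stretched between them are all massive at large $t$.

\head{Forces between localised sources}

The leading correction to the smeared energy is the exchange of the non-constant modes of the massless 10d fields. For two flat sources of charges $q_A,q_B$ at angles $\theta_i$ it is \cite{Polchinski}
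\begin{equation}
{\cal E}_{AB}=-q_Aq_B\,\Theta\int_A\int_B{\mathfrak G},\qquad\Theta=\tfrac14\Big(1+\sum_i\cos2\theta_i\Big)-\prod_i\cos\theta_i ,
\end{equation}
where $-\nabla^2\mathfrak G=\delta-1/\CV$, and $q=-4$ for an O6-plane. For mutually supersymmetric sources $\Theta=0$. The remaining pairs in our model have opposite $\Omega'$-phases and share one direction. Their angles are $(0,\vartheta,\pi-\vartheta)$, so $\Theta=2\cos^2\vartheta$, where $-\cos^2\vartheta$ is the inner product of the two unit tangent three-vectors. A Fourier expansion of $\mathfrak G$ gives
\begin{equation}
\int_A\int_B\mathfrak G=\frac{\text{Vol}_A\text{Vol}_B}{2\CV\,|d\ell|^2}\,B(d),
\end{equation}
where $B$ has unit period and equals $d^2-d+\frac16$ on $[0,1]$.

At the vacuum a brane has volume $6\sqrt\CV$ and an O6-plane $\sqrt\CV$. From the classes in table \ref{T:stacks}, $\Theta=5/18$ for the pairs in \eqref{cov}, and $\Theta=1/3$ between a brane and an O6-plane along its $\pi_J$. For all other pairs $\Theta=0$. Each row of \eqref{cov} stands for sixteen pairs of branes. There are four O6-planes along $\pi_J$ at each of the transverse positions $0$ and $\frac12$, and for them $|d\ell|^2=1/t$. Adding up,
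\begin{equation}
{\cal E}=64\,t\sum_\alpha\left[B(f_\alpha)+B(f_\alpha+\tfrac12)\right]-\frac{80}{31}\,t\sum_{\rm rows}B(d).
\end{equation}
This enters $e^{-K}V$ as $8\CV{\cal E}$, which has weight four. The gradient of ${\cal E}$ vanishes at $f_\alpha=\pm\frac14$, $d\equiv\frac12$. Since $\sum\delta d^2\le36\sum_\alpha\delta f_\alpha^2$, around this point
\begin{equation}
{\cal E}\ \ge\ -\left(\frac{128}3-\frac{80}{93}\right)t+\left(128-\frac{2880}{31}\right)t\sum_\alpha\delta f_\alpha^2 ,
\end{equation}
with equality at $\delta f_\alpha=0$. The coefficient of the last term is positive, so these forces help to keep the branes in place.

\end{document}
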